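\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[british]{babel}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\het}{ht}
\DeclareMathOperator{\ad}{ad}
\newcommand{\CC}{\mathbb C}
\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
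\newcommand{\fc}{\mathfrak c}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\hg}{\hat{\mathfrak g}}
\newcommand{\fpr}{f_{\mathrm{pr}}}
\newcommand{\Weyl}{\mathbb V_2^{\lambda,\mu}}
\newcommand{\tWeyl}{\widetilde{\mathbb V}_2^{\lambda,\mu}}
\newcommand{\Zlm}{Z_2^{\lambda,\mu}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Weyl modules with two singular points]{Weyl modules with two singular points: a direct computation of the semi-infinite cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fortuna, Lombardo, Maffei and Melani studied two analogues, $\Weyl$ and $\tWeyl$, of the critical level Weyl module in the presence of two singular points. They showed that the semi-infinite cohomology of the first is concentrated in degree zero but differs from the expected ring of functions on opers, while for $\fsl(2)$ the second has the expected cohomology and endomorphisms. We give a shorter proof of these results. Two filtrations reduce the cohomology of both modules to Koszul complexes, and the theorem on $\fsl(2)$ then follows from one congruence for the Sugawara operators.
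\end{abstract}

\section{Introduction}

Let $\fg$ be a complex simple Lie algebra. Each dominant integral weight $\nu$ determines an irreducible representation $V^\nu$ and, by induction, a Weyl module $\VV_1^\nu$ over the affine algebra at the critical level. By work of Frenkel and Gaitsgory \cite{FG}, its endomorphism ring and its semi-infinite cohomology $\Psi^0(\VV_1^\nu)$ are both isomorphic to the ring $Z_1^\nu$ of functions on a scheme of unramified opers.

Fortuna, Lombardo, Maffei and Melani \cite{FLMM1,FLMM2} asked what remains of this picture when there are two singular points, $t=0$ and $t=a$, which may collide. The base ring is now $A=\CC[[a]]$. There is an affine algebra $\hg_2$ over $A$, whose completed enveloping algebra at the critical level has a large center $Z_2$. Two dominant integral weights $\lambda,\mu$ determine a scheme of unramified opers, whose coordinate ring $\Zlm$ is a quotient of $Z_2$. They also determine a module $\Weyl$, induced from $V^\lambda\otimes V^\mu$, and the submodule $\tWeyl$ generated by its highest weight vector. The main results of \cite{FLMM2} are the following.

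\begin{theoremA}[Theorem \ref{thm:cohomology} and Proposition \ref{prop:noniso}]
The groups $\Psi^n(\Weyl)$ vanish for $n\neq0$. If $V^\lambda\otimes V^\mu$ is reducible, the $Z_2$-module $\Psi^0(\Weyl)$ is isomorphic neither to $\Zlm$ nor to $\End_{\hg_2}(\Weyl)$.
\end{theoremA}

\begin{theoremB}[Theorems \ref{thm:cohomology} and \ref{thm:sl2}]
Let $\fg=\fsl(2)$. The groups $\Psi^n(\tWeyl)$ vanish for $n\neq0$, and the action of the center gives isomorphisms
\[
\Zlm\simeq\End_{\hg_2}(\tWeyl)\simeq\Psi^0(\tWeyl).
\]
\end{theoremB}

The reducibility hypothesis is that of \cite[Proposition 5.3]{FLMM2}. It cannot be removed: for $\fsl(2)$ and $\mu=0$ the two modules coincide and Theorem B applies.

In \cite{FLMM2}, the vanishing in Theorem A is obtained by transporting the computation of \cite[Chapter 15]{FB} to two points. This uses Casarin's vertex algebras of distributions \cite{Cas}, a tensor decomposition of the complex, and a comparison of the fibres $a=0$ and $a\neq0$ for each factor. The proof of Theorem B then goes through a filtration of $\tWeyl/a\tWeyl$ and a recursion along it. It also relies on two of the principal results of \cite{FLMM1}: the computation of $\End_{\hg_2}(\Weyl)$, and the description of $\Zlm/a\Zlm$, which is proved with hypergeometric series.

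We need none of these steps. We treat together all modules induced from submodules $L$ of $A\otimes V^\lambda\otimes V^\mu$, working directly over $A$. Let $P$ be the space of functions with poles at the two points which vanish at infinity. The Poincar\'e--Birkhoff--Witt theorem shows that the cohomology lies in degree zero and that
\[
\gr\Psi^0\simeq\Sym(\fa\otimes P)\otimes L,
\]
where $\fa$ is the centralizer of a principal nilpotent element. For $\fsl(2)$ we have $\fa=\CC f$, and the Sugawara operator attached to a function $g$ acts as $-2f\otimes g$ up to lower terms. Consequently the center generates the cohomology from the highest weight vector, and Theorem B follows without any study of the fibre $a=0$.

Two substantial results are quoted, both in Section \ref{sec:center}, and both are also inputs of \cite{FLMM2}. One is the one-point theorem of Frenkel and Gaitsgory. The other is the Feigin--Frenkel isomorphism for two points, which is already needed to regard $\Zlm$ as a $Z_2$-module.

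Our tools have a long history. The splitting of the semi-infinite differential into a homological and a cohomological half is found in Voronov \cite{Vor}. Our second filtration is a variant of the Kazhdan filtration \cite{Kos,GG}. For one point, the shape of the answer is due to de Boer and Tjin \cite{dBT} (see also \cite{FB}), and related arguments with filtrations and Koszul complexes appear in \cite{Ara,Ras}. That the Sugawara field reduces to the current of $f$ is a familiar feature of the Drinfeld--Sokolov gauge. The argument with units in Proposition \ref{prop:noniso} is taken from \cite[Section 5]{FLMM2}, and \cite[Section 6]{FLMM2} already applies one Sugawara operator to the highest weight vector. A far more general categorical theory, for any number of points, is developed in \cite{GLC}; we make no use of it.

Section \ref{sec:basic} fixes the definitions, and Section \ref{sec:cohomology} computes the cohomology. Theorem A is completed in Section \ref{sec:center} and Theorem B in Section \ref{sec:sl2}.

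\section{Basic constructions}\label{sec:basic}

Tensor products and symmetric, exterior and enveloping algebras are taken over $A$, unless the contrary is indicated.

\subsection{Rings}
Put
\[
A=\CC[[a]],\qquad Q=\CC((a)),\qquad s=t-a,\qquad R=A[t],\qquad K=R[1/ts].
\]
The ring $K$ is dense in the ring $\CC[[t,s]][1/ts]$ of \cite{FLMM2}, and leads to the same smooth modules. Let $P\subset K$ consist of the fractions $g/(ts)^n$ with $g\in R$ and $\deg_tg<2n$. Then $K=P\oplus R$, and both summands are closed under multiplication.

Let $\Res:K\to A$ be the sum of the residues at $0$ and $a$, that is, the coefficient of $t^{-1}$ in the expansion at infinity. It vanishes on $R$ and on $P\cdot P$. For $i\geq0$ let $r_i$ be the product of the first $i$ terms of the sequence $t,s,t,s,\dots$, and put $p_i=1/r_{i+1}$. These are bases of $R$ and $P$, and $\Res(p_ir_j)=\delta_{ij}$. Thus every $g\in K$ is a finite sum
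\begin{equation}\label{eq:dual}
g=\sum_i\bigl(\Res(gr_i)\,p_i+\Res(gp_i)\,r_i\bigr).
\end{equation}

\subsection{The affine algebra and induced modules}
Fix a triangular decomposition $\fg=\fn_-\oplus\ft\oplus\fn$, with Borel subalgebras $\fb=\ft\oplus\fn$ and $\fb_-=\ft\oplus\fn_-$. Let $\kappa$ be the Killing form. We write $x(g)$ for $x\otimes g$, and $\fg K$, $\fn P,\dots$ for $\fg\otimes_\CC K$, $\fn\otimes_\CC P,\dots$. The algebra $\hg_2=\fg K\oplus AC_2$ has $C_2$ central and
\[
[x(g_1),y(g_2)]=[x,y](g_1g_2)+\kappa(x,y)\Res(\partial g_1\cdot g_2)\,C_2,
\]
where $\partial=d/dt$. Both $\fg P$ and $\fg R$ are subalgebras. We always set $C_2=-1/2$. The completion of the resulting enveloping algebra along the left ideals generated by $\fg\otimes(ts)^nR$ is denoted by $\hat U_2$, and its center by $Z_2$.

Let $V=A\otimes_\CC V^\lambda\otimes_\CC V^\mu$, where $x(r)\in\fg R$ acts by $r(0)\,x\otimes1+r(a)\,1\otimes x$. Let $v=v_\lambda\otimes v_\mu$ be the product of the highest weight vectors. By a \emph{lattice} we mean a nonzero $A$-submodule $L\subset V$ stable under $\fg R$. A lattice is the sum of its weight spaces, and these are free over $A$. Inducing from $\fg R\oplus AC_2$ gives a smooth module
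\[
M(L)=U(\fg P)\otimes L\subset M(V).
\]
The modules of the introduction are
\[
\Weyl=M(V),\qquad\tWeyl=M\bigl(U(\fg R)v\bigr).
\]
Setting $a=0$ gives the usual affine algebra $\hg_1$, and
\begin{equation}\label{eq:special}
\Weyl/a\Weyl=\WW_1^{\lambda,\mu}:=\bigoplus_\nu\VV_1^\nu,
\end{equation}
with one summand for each irreducible summand $V^\nu$ of $V^\lambda\otimes_\CC V^\mu$.

\subsection{Semi-infinite cohomology}
Choose root vectors $e_\alpha\in\fn$, and let $e_\alpha^*$ be the dual basis of $\fn^*$. Let $\fpr\in\fn_-$ be the principal nilpotent element such that $\kappa(\fpr,e_\alpha)$ is $1$ for simple $\alpha$ and $0$ otherwise. Put
\[
\chi\bigl(x(g)\bigr)=\kappa(\fpr,x)\Res(g).
\]
This form vanishes on $\fg R$ and on $\fb_-K$.

The residue pairing between $\fn K$ and $\fn^*K$ defines a Clifford algebra, with generators $\psi(u)$ for $u\in\fn K$ and $\psi^*(\xi)$ for $\xi\in\fn^*K$. Its Fock module is generated by a vacuum killed by $\psi(\fn R)$ and $\psi^*(\fn^*R)$, and so equals $\Lambda(\fn P)\otimes\Lambda(\fn^*P)$. For a lattice $L$ put
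\[
C(L)=\bigoplus_{l,q\geq0}C^{-l,q},\qquad C^{-l,q}=M(L)\otimes\Lambda^l(\fn P)\otimes\Lambda^q(\fn^*P),
\]
with $C^{-l,q}$ in cohomological degree $q-l$. Let $u_i$ run over the basis $e_\alpha(p_j),e_\alpha(r_j)$ of $\fn K$, and $u^i$ over the dual basis $e^*_\alpha(r_j),e^*_\alpha(p_j)$. The differential is
\begin{equation}\label{eq:d}
d=\sum_i\bigl(u_i+\chi(u_i)\bigr)\psi^*(u^i)-\frac12\sum_{i,j}\psi([u_i,u_j])\psi^*(u^i)\psi^*(u^j).
\end{equation}
The three factors of each cubic term anticommute, because a sum of two positive roots differs from both. Hence no normal ordering is needed, and only finitely many terms act on a given vector. This is the usual Drinfeld--Sokolov differential; it is the operator $d^{(2)}$ of \cite[Section 3.2]{FLMM2} written in modes.

The cohomology of $C(L)$ is $\Psi^\bullet(M(L))$. Endomorphisms of $M(L)$ act on it, and in particular so does $Z_2$. Since $\fn R$ kills $v$, the product of $v$ with the vacuum is a cocycle whenever $v\in L$. We denote its class by $[v]$.

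\subsection{Localization}
Let $C_1(\nu)$ be the analogous one-point complex of $\VV_1^\nu$.

\begin{lemma}\label{lem:local}
For every lattice $L$ we have
\begin{align*}
M(L)[a^{-1}]&=Q\otimes_\CC\VV_1^\lambda\otimes_\CC\VV_1^\mu,\\
C(L)[a^{-1}]&=Q\otimes_\CC C_1(\lambda)\otimes_\CC C_1(\mu).
\end{align*}
A $Q$-linear endomorphism of the first module commutes with $\hg_2$ if and only if it commutes with both copies of $\hg_1$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, expansion at the two points gives
\[
\bigl(K/(ts)^nR\bigr)[a^{-1}]\simeq Q((t))/t^nQ[[t]]\times Q((s))/s^nQ[[s]]
\]
for all $n$. So, once $a$ is inverted, a smooth action of $\hg_2$ is the same as a pair of commuting smooth actions of $Q\otimes_\CC\hg_1$. The Clifford algebra splits in the same way. The algebra $\fg R[a^{-1}]$ acts on $V[a^{-1}]$ through a surjection onto $Q\otimes_\CC(\fg\oplus\fg)$, hence irreducibly, and therefore $L[a^{-1}]=V[a^{-1}]$. Thus the induced module and the Fock module are tensor products of their one-point versions. Finally, \eqref{eq:d} can be computed in any dual topological bases of weight vectors. In the basis $e_\alpha(t^n,0),e_\alpha(0,s^n)$ it is the sum of the two one-point differentials.
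\end{proof}

As $C(L)$ is torsion-free, this also deduces $d^2=0$ from the one-point case.

\section{The semi-infinite cohomology of induced modules}\label{sec:cohomology}

Fix a lattice $L$ and write $M=M(L)$ and $C=C(L)$. We first eliminate the variables in $\fn P$, and then identify the leading term of the differential that remains.

\subsection{A smaller complex}
The operators $\psi(\fn P)$ and $\psi^*(\fn^*R)$ respectively raise and lower $l$, while $\psi^*(\fn^*P)$ and $\psi(\fn R)$ respectively raise and lower $q$. Since $\fn P$ and $\fn R$ are subalgebras, each term of \eqref{eq:d} either lowers $l$ by one and fixes $q$, or raises $q$ by one and fixes $l$. (When one of $u_i,u_j$ is in $\fn P$ and the other in $\fn R$, split $[u_i,u_j]$ into its two components.) Accordingly $d=d'+d''$, and $C$ is a double complex. We have
\begin{equation}\label{eq:dsecond}
d''=\sum_{\alpha,i}e_\alpha(r_i)\,\psi^*\bigl(e_\alpha^*(p_i)\bigr)+\text{cubic terms},
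\end{equation}
and $d''$ preserves $\ft$-weights. For $u\in\fn P$, $m\in M$ and $\omega\in\Lambda^q(\fn^*P)$ we have
\begin{equation}\label{eq:dprime}
d'\bigl(m\otimes\psi(u)\omega\bigr)=\bigl(u+\chi(u)\bigr)m\otimes\omega+m\otimes\theta_u\omega.
\end{equation}
Here $\theta_u$ is an operator on $\Lambda^q(\fn^*P)$ coming from the cubic terms. We only need to know that it has the same weight as $u$; in particular it is zero for $q=0$. Put
\[
D^q=U(\fb_-P)\otimes L\otimes\Lambda^q(\fn^*P)\subset C^{0,q}.
\]

\begin{lemma}\label{lem:first}
We have $C^{0,q}=D^q\oplus d'C^{-1,q}$. Let $\pi:C\to D$ be the projection which kills $d'C^{-1,q}$ and all $C^{-l,q}$ with $l>0$. Then $\pi$ is a quasi-isomorphism from $(C,d)$ to $(D,\pi d'')$.
\end{lemma}

\begin{proof}
Let $F_c\subset C$ be the sum of the spaces $U_{\leq k}(\fg P)L\otimes\Lambda^l(\fn P)\otimes\Lambda(\fn^*P)$ with $k+l\leq c$. The action of $\fg R$ does not raise $k$, so $d''$ preserves $F_c$. So does $d'$, and its only terms which survive on
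\[
\gr^FC=\Sym(\fg P)\otimes L\otimes\Lambda(\fn P)\otimes\Lambda(\fn^*P)
\]
are the $u_i\psi^*(u^i)$ with $u_i\in\fn P$. Their sum is the differential of the Koszul resolution $\Sym(\fn P)\otimes\Lambda(\fn P)$ of $A$.

Give $D^q$ the zero differential. Since $\fg P=\fn P\oplus\fb_-P$, the inclusion $D^q\to(C^{\bullet,q},d')$ is a quasi-isomorphism on $\gr^F$, hence on each $F_c$. This gives the direct sum decomposition. It also shows that the double complex $F_c\cap\ker\pi$ has exact rows. This double complex lies in the finitely many columns $0\leq l\leq c$, so it is acyclic. Taking the union over $c$, we see that $\ker\pi$ is acyclic.
\end{proof}

In particular we obtain an embedding
\begin{equation}\label{eq:embedding}
\Psi^0(M)\hookrightarrow\overline M:=M\Big/\sum_{u\in\fn P}\bigl(u+\chi(u)\bigr)M\;\simeq\;D^0=U(\fb_-P)\otimes L.
\end{equation}
It commutes with the endomorphisms of $M$, and sends $[v]$ to $v$ if $v\in L$.

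\subsection{The leading term of the differential}
Write $\het$ for the height function on the root lattice.

\begin{definition}\label{def:degree}
Consider a monomial $y_1\cdots y_kw\otimes\omega\in D^q$, where $y_j\in\fb_-P$, $w\in L$ and $\omega$ are weight vectors. If its total weight is $\lambda+\mu-\beta$, its \emph{order} is
\[
k-q+2\het\beta.
\]
We filter $D$ by the spans of the monomials of order at most $c$.
\end{definition}

Each of the $q$ factors of $\omega$ contributes at least $1$ to $\het\beta$, so orders are non-negative. The filtration is exhaustive, and by the Poincar\'e--Birkhoff--Witt theorem
\[
\gr D=\Sym(\fb_-P)\otimes L\otimes\Lambda(\fn^*P).
\]
Identify $\fn_-$ with $\fn^*$ by means of $\kappa$.

\begin{lemma}\label{lem:second}
The differential $\pi d''$ preserves this filtration. On $\gr D$ it induces $\delta\otimes\mathrm{id}_L$, where $\delta$ is the derivation of $\Sym(\fb_-P)\otimes\Lambda(\fn^*P)$ which kills $\fn^*P$ and satisfies
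\[
\delta\bigl(y(p)\bigr)=[\fpr,y](p)\in\fn^*P\qquad(y\in\fb_-,\ p\in P).
\]
\end{lemma}

\begin{proof}
Put $N_k=U_{\leq k}(\fb_-P)L$, with $N_k=0$ for $k<0$. Let $z_+$ denote the first component of an element $z$ of $\hg_2=\fn P\oplus\fb_-P\oplus\fg R\oplus AC_2$. We claim that, for $x\in\fg R$,
\begin{equation}\label{eq:commute}
x\,y_1\cdots y_kw\equiv\sum_j[x,y_j]_+\,y_1\cdots\widehat{y_j}\cdots y_kw\pmod{N_k+\fn P\cdot N_{k-2}}.
\end{equation}
This is clear for $k=0$. For $k>0$ put $m=y_2\cdots y_kw$ and write $xy_1m=[x,y_1]m+y_1xm$. By induction $\fg R\cdot m\subset N_{k-1}+\fn P\cdot N_{k-2}$, so the first summand is congruent to $[x,y_1]_+m$. In the second, apply the inductive hypothesis to $xm$ and move $y_1$ past the factor from $\fn P$. The commutators produced lie in $\fg P\cdot N_{k-2}\subset N_{k-1}+\fn P\cdot N_{k-2}$. This proves the claim.

Now apply $d''$ to a monomial $y_1\cdots y_kw\otimes\omega$ of order $c$, using \eqref{eq:dsecond} and \eqref{eq:commute}. The weight is unchanged and $q$ increases by one. Hence the terms in $N_k\otimes\Lambda^{q+1}(\fn^*P)$, among them the cubic ones, have order less than $c$. The other terms have the form $um\otimes\omega'$, with $u\in\fn P$ a weight vector, $m\in N_{k'}$ and $k'\leq k-1$. By \eqref{eq:dprime},
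\[
\pi(um\otimes\omega')=-\chi(u)\,m\otimes\omega'-m\otimes\theta_u\omega'.
\]
The last summand has order at most $c+k'-k-1<c$. The first is zero unless the weight of $u$ is a simple root, in which case its order is at most $c+k'-k+1$. So the order never exceeds $c$, and it can equal $c$ only when $k'=k-1$. These terms come from the displayed sum in \eqref{eq:commute}. They replace one factor $y_j=y(p)$ by
\[
-\sum_{\alpha,i}\chi\bigl([e_\alpha(r_i),y(p)]_+\bigr)\,e^*_\alpha(p_i)
=\sum_{\alpha,i}\kappa([\fpr,y],e_\alpha)\Res(r_ip)\,e^*_\alpha(p_i),
\]
which is $[\fpr,y](p)$ by \eqref{eq:dual}.
\end{proof}

By the representation theory of a principal $\fsl(2)$, the map $\ad\fpr:\fb_-\to\fn_-$ is surjective. Its kernel $\fa$ is the centralizer of $\fpr$.

\begin{theorem}\label{thm:cohomology}
Let $L$ be a lattice.
\begin{enumerate}[a)]
\item $\Psi^n(M(L))=0$ for $n\neq0$.
\item Under \eqref{eq:embedding}, the leading terms of the elements of $\Psi^0(M(L))$ are given by
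\[
\gr\Psi^0(M(L))=\Sym(\fa P)\otimes L\subset\gr D^0.
\]
In particular $\Psi^0(M(L))$ is a free $A$-module.
\item $\Psi^0(\Weyl)/a\Psi^0(\Weyl)\simeq\Psi^0(\WW_1^{\lambda,\mu})$, and $\Psi^n(\WW_1^{\lambda,\mu})=0$ for $n\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a complement $\fc$ of $\fa$ in $\fb_-$, graded by height. Then $\delta$ kills $\fa P$ and maps $\fc P$ isomorphically onto $\fn^*P$. By Lemma \ref{lem:second}, $\gr D$ is the tensor product of $\Sym(\fa P)\otimes L$ with the de Rham complex of the polynomial ring $\Sym(\fc P)$. By the Poincar\'e lemma, the cohomology of the latter is $A$, in degree zero. The filtration of $D$ starts in order zero, so the long exact sequences show by induction that each of its steps has cohomology only in degree zero, with the stated graded pieces. Passing to the union and using Lemma \ref{lem:first} gives a) and b). Part c) follows from a), the freeness in b), and the long exact sequence for multiplication by $a$ on $C(V)$.
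\end{proof}

This proves the vanishing statements in both Theorem A and Theorem B.

\section{The action of the center}\label{sec:center}

We begin with the one-point theorem. Let $Z_1$ be the center of the completed enveloping algebra of $\hg_1$ at the critical level. The Feigin--Frenkel isomorphism identifies it with the functions on the ind-scheme $\Op_1$ of opers for the Langlands dual algebra. The ring $Z_1^\nu$ of functions on the closed subscheme of $\nu$-regular opers is a polynomial ring in infinitely many variables \cite[Section 2]{FG}.

\begin{theorem}[{\cite[Theorems 1 and 2]{FG}}]\label{thm:FG}
The action of $Z_1$ on $\VV_1^\nu$ induces an isomorphism $Z_1^\nu\simeq\End_{\hg_1}(\VV_1^\nu)$. Over this ring, $\Psi^0(\VV_1^\nu)$ is free of rank one, generated by the class of the highest weight vector.
\end{theorem}

Put $B=Q\otimes_\CC Z_1^\lambda\otimes_\CC Z_1^\mu$. This is a polynomial ring over $Q$, so $B^\times=Q^\times$.

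\begin{lemma}\label{lem:generic}
Let $L$ be a lattice. Then $\End_{\hg_2}(M(L)[a^{-1}])=B$, and $\Psi^0(M(L))[a^{-1}]$ is a free $B$-module with basis $[v]$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:local} and Frobenius reciprocity, the endomorphisms are the maps $V^\lambda\otimes_\CC V^\mu\to Q\otimes_\CC\VV_1^\lambda\otimes_\CC\VV_1^\mu$ commuting with $\fg[t]\oplus\fg[s]$. The source is finite-dimensional, so they form the space
\[
Q\otimes_\CC\Hom_{\fg[t]}(V^\lambda,\VV_1^\lambda)\otimes_\CC\Hom_{\fg[s]}(V^\mu,\VV_1^\mu),
\]
which is $B$ by Theorem \ref{thm:FG}. The one-point complexes have cohomology only in degree zero, by Theorem \ref{thm:cohomology} c). The second claim thus follows from Lemma \ref{lem:local}, the K\"unneth formula and Theorem \ref{thm:FG}.
\end{proof}

We now recall the definition of $\Zlm$. The Feigin--Frenkel theorem for two points (\cite[Theorem 5.2]{FLMM1} for $\fsl(2)$, and \cite{Cas} in general; see also \cite{CM}) identifies $Z_2$ with the functions on an ind-scheme $\Op_2$ over $A$. The generic fibre of $\Op_2$ is $(\Op_1\times\Op_1)_Q$, and there the identification is the product of the two one-point isomorphisms. By definition, $\Spec\Zlm$ is the schematic closure in $\Op_2$ of the closed subscheme $\Spec B$ of this fibre. In other words, $\Zlm$ is the image of $Z_2$ in $B$, and $\Zlm[a^{-1}]=B$. Since $M(L)$ is torsion-free and stable under $Z_2$, Lemma \ref{lem:generic} gives
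\begin{equation}\label{eq:sandwich}
\Zlm\subset\End_{\hg_2}(M(L))\subset B=\Zlm[a^{-1}]
\end{equation}
for every lattice $L$.

\begin{proposition}\label{prop:noniso}
Suppose that $V^\lambda\otimes_\CC V^\mu$ is reducible. Then $H=\Psi^0(\Weyl)$ is not a cyclic module over $E=\End_{\hg_2}(\Weyl)$. Consequently, as a $Z_2$-module, it is isomorphic neither to $\Zlm$ nor to $E$.
\end{proposition}

\begin{proof}
Assume that $H=E\xi$. By Lemma \ref{lem:generic} we have $\xi=b[v]$ with $b\in B$. Since $[v]\in E\xi$, the element $b$ is a unit, so $b\in Q$. Moreover $bv$ lies in $U(\fb_-P)\otimes V$ by \eqref{eq:embedding}, which forces $b\in A$. Hence $H=E[v]$.

Consider the lattice $L=AV^{\lambda+\mu}+aV$, which is different from $V$. The module $M(L)$ is the preimage in $\Weyl$ of the summand $\VV_1^{\lambda+\mu}$ of \eqref{eq:special}. The zero mode of the Sugawara field acts on $\VV_1^\nu$ by the Casimir eigenvalue of $V^\nu$, and this is strictly larger on $\VV_1^{\lambda+\mu}$ than on the other summands. So every endomorphism of $\WW_1^{\lambda,\mu}$ preserves $\VV_1^{\lambda+\mu}$, and $E$ preserves $M(L)$. It follows that \eqref{eq:embedding} maps $H=E[v]$ into $U(\fb_-P)\otimes L$. But by Theorem \ref{thm:cohomology} b), every weight vector of $V$ is the leading term of an element of $H$. This contradicts $L\neq V$.

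An isomorphism $\Zlm\simeq H$ would make $H$ cyclic over $Z_2$, hence over $E$. A $Z_2$-linear isomorphism $E\simeq H$ would be $E$-linear, by \eqref{eq:sandwich} and because $H$ is torsion-free, so it would also make $H$ cyclic over $E$.
\end{proof}

\section{The case of $\fsl(2)$}\label{sec:sl2}

Let $\fg=\fsl(2)$, with standard basis $e,h,f$ and $e_\alpha=e$. Then $\fa=\CC f$ and $\chi(e(g))=\Res(g)$. For $g_1,g_2,g\in K$ put
\begin{gather*}
\Omega(g_1,g_2)=e(g_1)f(g_2)+f(g_1)e(g_2)+\tfrac12h(g_1)h(g_2),\\
S_g=\sum_{i\geq0}\bigl(\Omega(p_i,r_ig)+\Omega(p_ig,r_i)\bigr).
\end{gather*}
The series converges in $\hat U_2$, since $r_i\to0$. The $S_g$ are the two-point Sugawara operators of \cite{FLMM1}, up to normalization. We include the classical verification that they are central.

\begin{lemma}\label{lem:central}
$S_g\in Z_2$ for all $g\in K$.
\end{lemma}

\begin{proof}
Let $J^b,J_b$ be dual bases for $\kappa/4$, so that $\Omega(g_1,g_2)=\sum_bJ^b(g_1)J_b(g_2)$. We compute $[x(\varphi),S_g]$ for $x\in\fg$ and $\varphi\in K$. By \eqref{eq:dual}, the central terms of the brackets contribute $-4x(g\,\partial\varphi)$.

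For the other terms, view elements of $K\otimes K$ as functions of $t_1,t_2$. The telescoping identity $(t_1-t_2)\sum_{i<n}p_i(t_1)r_i(t_2)=1-r_n(t_2)/r_n(t_1)$ shows that
\[
\sum_i(\varphi p_i\otimes r_i-p_i\otimes\varphi r_i)=\frac{\varphi(t_1)-\varphi(t_2)}{t_1-t_2},
\]
with convergence in the second variable. The right side is a finite symmetric tensor $\sum_j\varphi_j\otimes\varphi^j$ with $\sum_j\varphi_j\varphi^j=\partial\varphi$. Put $X^b=[x,J^b]$. By invariance of $\sum_bJ^b\otimes J_b$, the remaining terms add up to
\[
\sum_{b,j}\bigl(X^b(\varphi_j)J_b(\varphi^jg)-J_b(\varphi^jg)X^b(\varphi_j)\bigr)=4x(g\,\partial\varphi),
\]
because $\sum_b[X^b,J_b]=4x$ and $\sum_b\kappa(X^b,J_b)=0$. The two contributions cancel.
\end{proof}

From now on $L=U(\fg R)v$ and $M=M(L)=\tWeyl$. Let
\[
W=\sum_{u\in\fb P}\bigl(u+\chi(u)\bigr)M.
\]
Thus $W$ is stable under $Z_2$, and for $p\in P$ and $m\in M$ we have $h(p)m\equiv0$ and $e(p)m\equiv-\Res(p)m$ modulo $W$.

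\begin{lemma}\label{lem:generate}
$M=Z_2v+W$.
\end{lemma}

\begin{proof}
Let $M_k$ be the $A$-span of the vectors $f(g_1)\cdots f(g_j)v$ with $j\leq k$ and $g_1,\dots,g_j\in K$. Since $\fb R\cdot v\subset Av$, the Poincar\'e--Birkhoff--Witt theorem gives $M=U(\fb P)\bigcup_kM_k$. Hence $M=W+\bigcup_kM_k$. We shall prove that
\begin{equation}\label{eq:key}
S_gm\equiv-2f(g)m\pmod{M_k+W}\qquad(m\in M_k,\ g\in K).
\end{equation}
This gives $M_{k+1}\subset Z_2M_k+W$, and the lemma follows by induction from $M_0=Av$.

Commuting $h(R)$ and $e(R)$ towards $v$, we find
\[
h(R)M_k\subset M_k,\qquad e(R)M_{k+1}\subset M_k+h(K)M_k\subset M_k+W.
\]
Let $m\in M_k$ and $g_1,g_2\in K$. Modulo $M_k+W$ we then have
\[
h(g_1)h(g_2)m\equiv0,\qquad e(g_1)f(g_2)m\equiv-\Res(g_1)f(g_2)m.
\]
Indeed, for $g_1\in P$ both congruences hold by the definition of $W$. For $g_1\in R$ they follow from the inclusions above, as $[h(g_1),h(g_2)]$ is a scalar and $\Res(g_1)=0$. Also $[f(g_1),e(g_2)]m\in M_k+h(K)M_k$. Therefore
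\[
\Omega(g_1,g_2)m\equiv-\Res(g_1)f(g_2)m-\Res(g_2)f(g_1)m.
\]
Substitute this in the definition of $S_g$. The terms with coefficients $\Res(p_i)$ and $\Res(r_i)$ add up to $-f(g)m$, by \eqref{eq:dual} applied to $1$. Those with coefficients $\Res(r_ig)$ and $\Res(p_ig)$ also add up to $-f(g)m$, by \eqref{eq:dual} applied to $g$. This is \eqref{eq:key}.
\end{proof}

\begin{theorem}\label{thm:sl2}
For $\fg=\fsl(2)$, both of the maps
\[
\Zlm\longrightarrow\End_{\hg_2}(\tWeyl)\xrightarrow{\ \phi\,\mapsto\,\phi[v]\ }\Psi^0(\tWeyl)
\]
are isomorphisms.
\end{theorem}

\begin{proof}
Both maps are injective, by \eqref{eq:sandwich} and Lemma \ref{lem:generic}. It is therefore enough to show that $\Psi^0(M)=Z_2[v]$.

We view $\Psi^0(M)$ inside $\overline M\simeq D^0$, as in \eqref{eq:embedding}. For $p,p'\in P$ we have $[h(p),e(p')]=2e(pp')$ and $\Res(pp')=0$, so $h(P)$ preserves the kernel of $M\to\overline M$. Hence the image of $W$ in $D^0$ is $h(P)D^0$. Order the Poincar\'e--Birkhoff--Witt basis of $D^0$ with the factors from $h(P)$ on the left. As $h(P)$ is commutative, $h(P)D^0$ is spanned by the basis monomials containing such a factor. So the leading term of a nonzero element of $h(P)D^0$ does not lie in $\Sym(\fa P)\otimes L$, and Theorem \ref{thm:cohomology} b) gives
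\[
\Psi^0(M)\cap h(P)D^0=0.
\]
Given $\xi\in\Psi^0(M)$, Lemma \ref{lem:generate} provides $z\in Z_2$ such that $\xi-z[v]$ lies in this intersection. Thus $\xi=z[v]$.
\end{proof}

\end{document}
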